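\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ex}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\FQ}{\mathcal{F}_{\rm Q}}
\newcommand{\trace}{{\rm Tr}}
\newcommand{\EQ}[1]{Eq.~\eqref{#1}}
\newcommand{\qed}{\ensuremath{\hfill\blacksquare}}

\begin{document}

\title{Qubit states with a positive partial transpose for all bipartitions\\
reach Heisenberg scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $N$-qubit states with a positive partial transpose (PPT) for every bipartition can have a quantum Fisher information of order $N^2$ in a linear interferometer. Such states were previously known to exceed the shot-noise limit only by a constant factor. We first construct qudit states whose quantum Fisher information equals the mean squared magnetization of a classical Ising model. We then transfer the construction to qubits, keeping all partial transposes positive. We also prove upper bounds. For particles of dimension $2m$ and large $N$, the best PPT states reach a fraction $1-4/\sqrt m+O(m^{-3/4})$ of the Heisenberg limit. For two particles, we confirm the conjectured optimum up to a term of order $m^{-3/2}$.
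\end{abstract}

\maketitle

\section{Introduction}

In a linear interferometer with $N$ particles, the quantum Fisher information of separable states is at most $N$, while entangled states can reach $N^2$ \cite{Pezze2009,Toth2014}. These values are the shot-noise limit and the Heisenberg limit. It is natural to ask how strong the entanglement must be to change the scaling. A demanding test is given by states that have a positive partial transpose (PPT) \cite{Peres1996} for all bipartitions, which we call fully PPT. No singlets can be distilled from them, however the particles are divided into two groups \cite{Horodecki1998}.

Czekaj {\it et al.} obtained Heisenberg scaling with states that are PPT when a single qubit is transposed \cite{Czekaj2015}. The exponent of their lower bound falls to the shot-noise value as positivity is imposed for larger and larger groups of qubits, and they left the fully PPT case open. T\'oth and V\'ertesi then found fully PPT states that beat the shot-noise limit \cite{Toth2018}. Copies of their four-qubit state give $1.0022N$, and they suggested that entanglement between the copies should help. P\'al {\it et al.} showed that two particles of large dimension can gain a factor approaching $2$, and conjectured the optimum in each even dimension \cite{Pal2021}. Their first family of states comes from the theory of private bits \cite{Horodecki2005,Horodecki2008,Badziag2014}, which has multipartite extensions \cite{Augusiak2009} and has recently been linked to distributed sensing \cite{Wang2026}. To our knowledge, no superlinear scaling has been shown for fully PPT states in any fixed local dimension.

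In this paper, we determine the scaling. Our contributions are the following.

(i) We prove that fully PPT states of $N$ qubits reach Heisenberg scaling for the usual generator $J_z$. The scaling survives any fixed fraction of white noise below one.

(ii) We give explicit fully PPT qudit states on any graph and compute their quantum Fisher information exactly.

(iii) We show that PPT states of fixed local dimension stay a finite fraction below the Heisenberg limit. Our qudit states attain this gap to leading order in the dimension.

(iv) For two particles, we prove the conjecture of Ref.~\cite{Pal2021} up to a shift of the dimension parameter by one.

{\it Quantum Fisher information.}---We consider $N$ particles of dimension $2m$ and the dynamics $\exp(-iA\theta)$ with
\be\label{eq:A}
A=\frac12\sum_{v=1}^N s_v .
\ee
Here $s_v$ is diagonal, acts on particle $v$, and has the eigenvalues $\pm1$, each $m$ times. For $m=1$ we have $A=J_z$. Up to a factor of $2$, this is the generator used for even dimensions in Refs.~\cite{Toth2018,Pal2021}. The precision obeys $(\Delta\theta)^2\ge1/\FQ[\varrho,A]$, and the shot-noise and Heisenberg limits of $\FQ$ are $N$ and $N^2$ for every $m$.

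We need two standard facts \cite{Toth2014}. For any observable $M$, the error propagation formula gives
\be\label{eq:lower}
\FQ[\varrho,A]\ge\frac{\ex{i[M,A]}^2}{\ex{M^2}} .
\ee
For any decomposition $\varrho=\sum_kp_k\ket{\psi_k}\bra{\psi_k}$, convexity gives
\be\label{eq:upper}
\FQ[\varrho,A]\le4\sum_kp_k(\Delta A)^2_{\psi_k}\le4\ex{A^2}.
\ee

{\it Main results.}---Let $F_m(N)$ be the maximum of $\FQ[\varrho,A]$ over fully PPT states. Our main result is that for qubits, and for all sufficiently large $N$,
\be\label{eq:main}
cN^2\le F_1(N)\le0.96N^2 ,
\ee
with a constant $c>0$. The proof gives $c=4\times10^{-14}$, so this is a statement about scaling, and not a proposal for small systems. For larger particles the constant approaches one. Both the lower and the upper limit of $F_m(N)/N^2$ for $N\to\infty$ have the form
\be\label{eq:sharp}
1-\frac{4}{\sqrt m}+O(m^{-3/4}).
\ee
Table~\ref{tab:results} compares these results with earlier ones.

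\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
System & Known before & This work\\
\hline\hline
$N$ qubits & $\ge1.0022N$ \cite{Toth2018} & $\Theta(N^2)$\\
\hline
$N$ qudits & $\ge g(m)N/2$ \cite{Pal2021} & $\approx(1-4/\sqrt m)N^2$\\
\hline
two qudits & $\ge g(m)$ \cite{Pal2021} & $\le g(m+1)$\\
\hline
\end{tabular}
\end{center}
\caption{Maximal quantum Fisher information of fully PPT states. The qudits have dimension $2m$, and $g(m)=4\sqrt m/(1+\sqrt m)$. The earlier $N$-particle values come from tensor products. The last entry of the second row refers to large $N$ and $m$.}
\label{tab:results}
\end{table}

{\it Qudit states from the Ising model.}---Take a graph with $n$ sites and edge set $E$, and an integer $q\ge2$. The particle at site $v$ has basis states $\ket{s_v,a_v}$. We call $s_v=\pm1$ the key. The label $a_v$ consists of one digit $a_{ve}\in\mathbb Z_q$ for each edge $e$ at $v$. We write $x=(s,a)$ for a basis string of all particles, $\Sigma=\sum_vs_v$ for the total key, and $b(s)$ for the number of edges whose ends have opposite keys.

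Consider two strings $x$ and $y$ with opposite keys at every site. Let $a^\pm_{v}$ be the label at $v$ in whichever of the two has the key $\pm1$ there. We write $x\sim y$ if
\be\label{eq:rel}
a^+_{ue}=a^-_{ve}\quad\text{and}\quad a^+_{ve}=a^-_{ue}
\ee
for every edge $e=\{u,v\}$. The definition involves only the unordered pairs $\{x_v,y_v\}$. Hence, {\it the relation is preserved when $x$ and $y$ are exchanged on any set of sites}. This exchange is how a partial transposition moves matrix elements.

Let us spell out \EQ{eq:rel}. If $s_u=s_v$, the digits of the edge are some pair $(i,j)$ in $x$ and $(j,i)$ in $y$. If $s_u\ne s_v$, they are $(i,i)$ in $x$ and $(j,j)$ in $y$, with $i$ and $j$ arbitrary. We call $x$ admissible if its two digits agree on every edge with opposite keys. The number of partners $y\sim x$ is then
\be
\Delta(x)=\begin{cases}q^{b(s)}&\text{if $x$ is admissible},\\0&\text{otherwise}.\end{cases}
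\ee
Related strings have the same $\Delta$, since $b(-s)=b(s)$.

We define $D=\sum_x\sqrt{\Delta(x)}\,\ket x\bra x$ and $\mathcal Z=\trace D$. There are $q^{2|E|-b(s)}$ admissible strings with the keys $s$. In the state $D/\mathcal Z$, the keys thus have the distribution
\be\label{eq:ising}
P(s)\propto q^{-b(s)/2}.
\ee
This is the ferromagnetic Ising model with coupling $K$ given by $e^{2K}=\sqrt q$. We denote its averages by $\ex{\cdot}_{\rm I}$.

Finally, we orient the edges arbitrarily and set $\omega=e^{2\pi i/q}$. The matrix $C$ has the elements
\be\label{eq:C}
C_{xy}=\prod_{e=(u\to v)}\omega^{\,s_u(x)\,a^+_{ue}a^+_{ve}}\quad\text{for }x\sim y,
\ee
and is zero elsewhere. It is Hermitian and traceless, and it commutes with $D$.

{\bf Observation 1.} For every graph, $\varrho=(D+C)/\mathcal Z$ is a fully PPT state, and
\be\label{eq:obs1}
\FQ[\varrho,A]=\ex{\Sigma^2}_{\rm I}.
\ee

{\it Proof.}---The block of $C$ between the keys $s$ and $-s$ is a tensor product over the edges. The factor of the edge $u\to v$ is
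\begin{align}
&\textstyle\sum_{i,j}\omega^{s_uij}\ket{i,j}\bra{j,i}&&\text{if }s_u=s_v,\nonumber\\
&\textstyle\sum_{i,j}\omega^{s_uij}\ket{i,i}\bra{j,j}&&\text{if }s_u\ne s_v.
\end{align}
The first is unitary. The second is $\sqrt q$ times a unitary on the span of the vectors $\ket{i,i}$. Therefore $C^2=D^2$, that is, $D=|C|$, and $D+C\ge0$.

Transposing a set $S$ of sites leaves $D$, the relation $\sim$ and the labels $a^+$ unchanged. In \EQ{eq:C}, it only replaces $\omega$ by $\omega^{-1}$ on the edges that start in $S$. The same calculation gives $D=|C^{{\rm T}_S}|$, so $\varrho^{{\rm T}_S}\ge0$.

For later use, we compute the precision for a state of the slightly more general form
\be\label{eq:form}
\varrho=\frac{D(\openone+W/\lambda)}{\mathcal Z},\qquad W=D^{-1}C,
\ee
where the inverse is taken on the support of $D$. At present $\lambda=1$. The matrix $W$ is Hermitian, has elements of modulus $\Delta(x)^{-1/2}$ for $x\sim y$, and anticommutes with $\Sigma$. We measure $M=i\Sigma W$, for which $M^2=\Sigma^2W^2$. We have $(W^2)_{xx}=1$ for admissible $x$. The diagonal of $W^3$ vanishes, because $W^3$ reverses the keys. Hence
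\be\label{eq:M2}
\ex{M^2}=\ex{\Sigma^2}_{\rm I}.
\ee
The matrix elements of $i[M,A]$ are $\Sigma(x)W_{xy}[A(x)-A(y)]$. Thus
\be\label{eq:signal}
\ex{i[M,A]}=\frac1\lambda\,\mathbb E\big\{\Sigma(x)[A(x)-A(y)]\big\},
\ee
where $x$ has probability $\sqrt{\Delta(x)}/\mathcal Z$ and $y$ is a uniformly chosen partner of $x$. Since $A(x)-A(y)=\Sigma(x)$, \EQ{eq:lower} yields $\FQ\ge\ex{\Sigma^2}_{\rm I}$. Equation~\eqref{eq:upper} gives the reverse inequality. $\qed$

For a single edge, $\varrho$ is the state of Ref.~\cite{Badziag2014}, and \EQ{eq:obs1} is the value $g(q)$ found in Ref.~\cite{Pal2021}. For a connected graph, one can picture a copy of that state on each edge, with all keys at a site merged into one. Merging bonds to obtain classical Boltzmann weights is familiar from tensor networks \cite{Verstraete2006}. The equality $\FQ=4(\Delta A)^2$ is an instance of the symmetry mechanism of Ref.~\cite{Frerot2024}.

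From now on the graph is the periodic $L\times L$ square lattice, so $n=L^2$ and there are $m=q^4$ labels per site. For $\sinh2K>1$, the exact solution of the Ising model states that $\ex{\Sigma^2}_{\rm I}/n^2$ tends to $(1-\sinh^{-4}2K)^{1/4}$, the square of the spontaneous magnetization \cite{Yang1952}. In our case $\sinh2K=(q-1)/(2\sqrt q)$, so for $q\ge6$
\be\label{eq:mu}
\lim_{L\to\infty}\frac{\ex{\Sigma^2}_{\rm I}}{n^2}=\mu(q)=\left[1-\frac{16q^2}{(q-1)^4}\right]^{1/4}.
\ee
In particular, $\mu(6)=\sqrt7/5\approx0.53$, and $\mu(q)=1-4/q^2+O(q^{-3})$. The Supplemental Material contains an elementary bound that can replace \EQ{eq:mu} everywhere, at the cost of a smaller $c$.

For general $m$ and $N$, we take $q=\lfloor m^{1/4}\rfloor$ and $L=\lfloor\sqrt N\rfloor$, and put the remaining particles in basis states. This proves the lower bound in \EQ{eq:sharp}.

{\it From qudits to qubits.}---It is not enough to write each qudit in binary. We must then also allow transpositions of a part of a qudit, over which Observation 1 has no control. We avoid this problem with an encoding in which every coherence flips exactly one qubit per site. A transposition then acts on that coherence either like the transposition of the whole site or not at all.

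We replace each site by an $m\times m$ array of qubits, with rows, columns and labels all indexed by $\mathbb Z_m$. The state $\ket1$ is spin up. We use two kinds of bit patterns.

{\it Key $+1$.}---Every row contains exactly one 1. The label is the sum of the column indices of the 1's, modulo $m$.

{\it Key $-1$.}---One row is empty and every other row contains exactly one 1. The label is the index of the empty row.

The encoding has three properties.

(a) Every pair of a key and a label is represented by the same number $m^{m-1}$ of patterns.

(b) Given a pattern and a label $j$, exactly one pattern with the opposite key and the label $j$ differs from it in a single qubit. From the key $+1$, we empty row $j$. From the key $-1$, we put a 1 in the empty row, in the unique column that makes the sum equal to $j$.

(c) The number of 1's is $m$ for the key $+1$ and $m-1$ for the key $-1$. Hence, $J_z$ of the array is $s_v/2$ plus a constant.

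{\bf Observation 2.} For every $q\ge6$,
\be\label{eq:obs2}
\liminf_{N\to\infty}\frac{F_1(N)}{N^2}\ge\frac{\mu(q)}{4q^{16}}>0 .
\ee

{\it Proof.}---Let $m=q^4$ and $L=\lfloor\sqrt N/m\rfloor-1$. We use $n=L^2$ arrays, and call the other $t=N-nm^2$ qubits ancillas. For large $N$ we have $t\ge\sqrt N$, and $n/N\to1/m^2$.

An $N$-bit string $X$ is valid if each array holds one of the patterns above. It then encodes a qudit string $x$. We write $X\sim Y$ if both strings are valid, they differ in exactly one qubit of each array, and $x\sim y$. There is no condition on the ancillas.

Suppose that $X\sim Y$, and exchange the two strings on an arbitrary set $S$ of qubits. In each array, the two patterns are swapped if the qubit in which they differ lies in $S$, and are unchanged otherwise. So $x$ and $y$ are exchanged on a set of sites, and the new strings are again related. The exchange is an involution, and hence it permutes the related pairs.

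By (b), a valid string has $\Delta(X)=2^t\Delta(x)$ partners, while an invalid one has $\Delta(X)=0$. We define $D$ and $\mathcal Z$ as before from these numbers. By (a), the keys still follow \EQ{eq:ising}. The operator $\Sigma$ is the total key on valid strings and zero on the others.

We now choose $C$ at random. For each unordered related pair, $C_{XY}=C_{YX}=\pm1$ is an independent fair sign. All other elements vanish. As a partial transposition permutes the related pairs, $C^{{\rm T}_S}$ has the same distribution as $C$, and it commutes with $D$. For a fixed $\lambda>2$, let $\varrho$ be given by \EQ{eq:form}. Then
\be\label{eq:PT}
\varrho^{{\rm T}_S}=\frac{D(\openone+W_S/\lambda)}{\mathcal Z},\qquad W_S=D^{-1}C^{{\rm T}_S}.
\ee
So $\varrho$ is a fully PPT state if $\|W_S\|\le\lambda$ for all $2^N$ sets $S$, including the empty set.

We use two known results. Let $H$ be a real symmetric $d\times d$ matrix with $H_{ij}=\pm h_{ij}$, where the signs are independent and fair for $i\ge j$. Put $\sigma^2=\max_i\sum_jh_{ij}^2$ and $\sigma_*=\max_{ij}|h_{ij}|$. Bandeira and van Handel proved that for $0<\epsilon\le1/2$
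\be\label{eq:BvH}
\mathbb E\|H\|\le(1+\epsilon)\left[2\sigma+6\sigma_*\sqrt{\frac{\ln d}{\ln(1+\epsilon)}}\right]
\ee
(Theorem 1.1 and Corollary 3.2 of Ref.~\cite{Bandeira2016}). Moreover, a convex $\ell$-Lipschitz function of independent variables in $[-1,1]$ exceeds its mean by more than $r$ with probability at most $e^{-r^2/(8\ell^2)}$ (Theorem 6.10 of Ref.~\cite{Boucheron2013}, rescaled). The norm $\|H\|$ is such a function of the signs, with $\ell=\sqrt2\sigma_*$.

For $H=W_S$ we have $d=2^N$, $\sigma=1$ and $\sigma_*\le2^{-t/2}$. Let $r=(\lambda-2)/2$. With $\epsilon$ small and $N$ large, \EQ{eq:BvH} gives $\mathbb E\|W_S\|\le2+r$. By the union bound,
\be
{\rm Prob}\Big(\max_S\|W_S\|>\lambda\Big)\le2^N\exp(-2^tr^2/16)\to0 .
\ee
Hence, for large $N$, almost every choice of signs gives a fully PPT state.

Equations~\eqref{eq:M2} and \eqref{eq:signal} hold for every choice of signs, now with $A=J_z$. By (c), $J_z(X)-J_z(Y)$ is $\Sigma(X)$ plus a contribution from the ancillas. The ancilla bits of $X$ and $Y$ are uniform and independent of the keys, so this contribution drops out of \EQ{eq:signal}. We obtain
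\be
\FQ[\varrho,J_z]\ge\ex{\Sigma^2}_{\rm I}/\lambda^2 .
\ee
Equation~\eqref{eq:obs2} follows from \EQ{eq:mu} and $n/N\to q^{-8}$, since $\lambda>2$ was arbitrary. $\qed$

For $q=6$, the bound in \EQ{eq:obs2} is $\sqrt7/(20\cdot6^{16})>4\times10^{-14}$, which proves the lower bound in \EQ{eq:main}. Since a qubit can be embedded in any larger particle, Heisenberg scaling is possible in every local dimension.

That a random perturbation looks the same after partial transposition is known from unstructured random states \cite{Aubrun2012}. Here, this property is kept while all coherences are placed between strings of opposite key magnetization.

{\it Robustness of the scaling.}---Let us mix either of our states with a fraction $p<1$ of white noise. The mixture is fully PPT, and the signal \eqref{eq:signal} is multiplied by $1-p$. The diagonal elements of $M^2$ are at most $n^2$, so $\ex{M^2}\le n^2$. Therefore
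\be
\FQ\ge(1-p)^2\,\frac{\ex{\Sigma^2}_{\rm I}^2}{\lambda^2n^2},
\ee
which is still of order $N^2$.

{\it Upper bounds.}---In the qudit states, flipping one key against an ordered background has the relative weight $q^{-2}=1/\sqrt m$. The next result shows that errors at this rate cannot be avoided. It needs only the partial transposes of single particles.

{\bf Observation 3.} Consider states of $N$ particles of dimension $2m$ that are PPT for each bipartition $1:(N-1)$. If $\FQ[\varrho,A]/N^2\to1-\delta$ along a sequence with $N\to\infty$, then
\be\label{eq:obs3}
(\sqrt m+2)\,\delta+18\sqrt\delta\ge4 .
\ee

For qubits this gives $\delta>0.04$, which completes \EQ{eq:main}. It also shows that the states considered in Ref.~\cite{Czekaj2015} cannot approach the value $N^2$ of the Greenberger-Horne-Zeilinger state, a possibility raised there. For large $m$ it gives $\delta\ge4/\sqrt m-O(m^{-3/4})$, which completes \EQ{eq:sharp}.

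The same method applies to two particles. In our normalization, Conjecture 1 of Ref.~\cite{Pal2021} reads $F_m(2)=g(m)$, with $g(m)=4\sqrt m/(1+\sqrt m)$.

{\bf Observation 4.} For every $m$,
\be\label{eq:obs4}
g(m)\le F_m(2)\le g(m+1).
\ee

The lower bound is that of Ref.~\cite{Pal2021}. The two bounds differ by $O(m^{-3/2})$, while their distance from the Heisenberg limit is of order $m^{-1/2}$. Observations 3 and 4 are proved in the Supplemental Material.

{\it Conclusions.}---We showed that positivity of all partial transposes does not restrict the scaling of the precision in linear interferometers, even for qubits. It does cost a constant factor, which we determined to leading order for large particles. Our qudit states are explicit, while the qubit states involve random signs and are shown to be useful only for extremely large $N$. The optimal constant for qubits, and the exact value of $F_m(2)$, remain open.

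\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\onecolumngrid
\begin{center}
{\large\bf Supplemental Material}

\medskip
\parbox{0.85\textwidth}{\quad We bound the coherences of PPT states, and use this bound to prove Observations 3 and 4. We also give an elementary estimate of the long-range order.}
\bigskip
\end{center}
\twocolumngrid

{\it Coherences of PPT states.}---Fix a particle $v$, and let $\Pi_\pm$ be the rank-$m$ projectors onto $s_v=\pm1$. For two projectors $Q_\pm$ acting on the other particles, define
\be
G_\pm=\Pi_\pm\otimes Q_\pm,\qquad B_\pm=\Pi_\mp\otimes Q_\pm .
\ee
The following bound is related to those on the distance between PPT states and private states \cite{Kim2009,Badziag2014}. The closest is that of Ref.~\cite{Das2026}, which has the square root of the rank of the joint shield state where we have the square root of the dimension of one label.

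{\bf Observation S1.} If $\varrho^{{\rm T}_v}\ge0$, then $\varrho$ has a decomposition into pure states $\ket{\psi_k}$ with probabilities $p_k$ such that the weights $g_k^\pm=\bra{\psi_k}G_\pm\ket{\psi_k}$ satisfy
\be\label{eq:S1}
2\sum_kp_k\sqrt{g_k^+g_k^-}\le\sqrt m\,\ex{B_++B_-}.
\ee

{\it Proof.}---Let $\tau=\varrho^{{\rm T}_v}$ and $R_\pm=B_\pm\sqrt\tau$. Then $\|R_\pm\|_2^2=\ex{B_\pm}_\varrho$, and
\be
(G_+\varrho\,G_-)^{{\rm T}_v}=B_+\tau B_-=R_+R_-^\dagger .
\ee
The operator $R_+R_+^\dagger$ is PPT, since its partial transpose is $B_+\varrho B_+$. PPT operators obey the reduction criterion \cite{Horodecki1999}, so $R_+R_+^\dagger\le\openone\otimes\alpha$ with $\alpha=\trace_v(R_+R_+^\dagger)$. Hence $R_+=(\openone\otimes\sqrt\alpha)V$ for some $V$ with $\|V\|\le1$. Transposing back and multiplying by $\Pi_+$ from the left, we find
\be
G_+\varrho\,G_-=(\Pi_+\otimes\sqrt\alpha)\,(VR_-^\dagger)^{{\rm T}_v}.
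\ee
Partial transposition preserves the Hilbert-Schmidt norm, and $\trace\,\alpha=\ex{B_+}$. H\"older's inequality therefore gives
\be\label{eq:coh}
\|G_+\varrho\,G_-\|_1\le\sqrt{m\ex{B_+}\ex{B_-}} .
\ee

Next, let $E_\pm=\sqrt\varrho\,G_\pm\sqrt\varrho$. The polar decompositions of $G_\pm\sqrt\varrho$ show that $\|\sqrt{E_+}\sqrt{E_-}\|_1=\|G_+\varrho\,G_-\|_1$. By the Fuchs-Caves theorem \cite{Fuchs1995}, there is an orthonormal basis $\ket k$ in which this fidelity equals $\sum_k\sqrt{\bra kE_+\ket k\bra kE_-\ket k}$. The decomposition $\sqrt{p_k}\ket{\psi_k}=\sqrt\varrho\ket k$ has $p_kg_k^\pm=\bra kE_\pm\ket k$. Equation~\eqref{eq:S1} follows from \EQ{eq:coh} and the inequality of the arithmetic and geometric means. $\qed$

{\it Proof of Observation 3.}---Let $\xi=2A/N$ and $\delta_N=1-\FQ/N^2$. For every decomposition, \EQ{eq:upper} says that $\ex{1-\xi^2}+\sum_kp_k\ex\xi_k^2\le\delta_N$. Thus
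\be\label{eq:two}
\ex{1-\xi^2}\le\delta_N,\qquad\sum_kp_k|\ex\xi_k|\le\sqrt{\delta_N}.
\ee
Fix $0<\eta<1$ and take $N>2/\eta$. For a particle $v$, let $Q_\pm$ project onto $\pm(\xi-s_v/N)\ge1-\eta+1/N$. This condition involves only the other particles. In terms of basis strings,
\begin{align}
G_\pm:&\quad s_v=\pm1\ \text{ and }\ \pm\xi\ge1-\eta+2/N,\nonumber\\
B_\pm:&\quad s_v=\mp1\ \text{ and }\ \pm\xi\ge1-\eta .
\end{align}
In a string with $|\xi|\ge1-\eta$, the fraction of keys opposite to the majority is $(1-|\xi|)/2\le(1-\xi^2)/(4-2\eta)$. Averaging over $v$, we see that some particle has
\be\label{eq:beta}
\beta:=\ex{B_++B_-}\le\frac{\delta_N}{4-2\eta}.
\ee
We apply Observation S1 to this particle, and put $w_k=1-g_k^+-g_k^-$. A string outside $G_\pm$ either lies in $B_\pm$ or has $1-\xi^2>\eta-2/N$. By Markov's inequality,
\be\label{eq:w}
\sum_kp_kw_k\le\beta+\frac{\delta_N}{\eta-2/N}.
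\ee
The diagonal operator $\xi-(G_+-G_-)$ is at most $\eta$ in modulus on $G_\pm$, and at most $1$ elsewhere. Hence
\begin{align}
|\ex\xi_k|&\ge|g_k^+-g_k^-|-\eta-w_k\nonumber\\
&\ge1-\eta-2w_k-2\sqrt{g_k^+g_k^-},
\end{align}
where we used $|g^+-g^-|\ge(\sqrt{g^+}-\sqrt{g^-})^2$. We average over $k$, insert Eqs.~\eqref{eq:S1}, \eqref{eq:two}, \eqref{eq:beta} and \eqref{eq:w}, and let $N\to\infty$. The result is
\be
\frac{(\sqrt m+2)\,\delta}{4-2\eta}\ge1-\eta-\sqrt\delta-\frac{2\delta}{\eta}.
\ee
This excludes $\delta=0$. For $\delta=1$ the claim is trivial. Otherwise we set $\eta=\sqrt\delta$, and obtain $(\sqrt m+2)\delta\ge(4-2\sqrt\delta)(1-4\sqrt\delta)\ge4-18\sqrt\delta$. $\qed$

{\it Proof of Observation 4.}---We apply Observation S1 with $Q_\pm$ projecting onto $s_2=\pm1$. Put $w_k=1-g_k^+-g_k^-$ and $h_k=2\sqrt{g_k^+g_k^-}$, so that $0\le h_k\le1-w_k$. Since $A=G_+-G_-$ and $B_++B_-=\openone-G_+-G_-$, we have
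\begin{align}
&(\Delta A)^2_{\psi_k}=w_k(1-w_k)+h_k^2,\nonumber\\
&\textstyle\sum_kp_k(h_k-\sqrt m\,w_k)\le0 .\label{eq:constraint}
\end{align}
Let $r=\sqrt m$, $r'=\sqrt{m+1}$ and $\kappa=1/(1+r')$. We claim that
\be\label{eq:scalar}
w(1-w)+h^2\le1-\kappa+\kappa(h-rw)
\ee
for $w\ge0$ and $0\le h\le1-w$. By convexity in $h$, it is enough to check the two ends. For $h=1-w$, the claim follows from $\kappa(1+r)\le1$. For $h=0$, it follows from
\be
w(1+\kappa r)-w^2\le\frac{(1+\kappa r)^2}{4}=\frac{r+r'}{2(1+r')}\le1-\kappa .
\ee
Averaging \EQ{eq:scalar} and using Eqs.~\eqref{eq:upper} and \eqref{eq:constraint}, we get $\FQ\le4(1-\kappa)=g(m+1)$. $\qed$

{\it Long-range order without the exact solution.}---We recall the Peierls argument \cite{Griffiths1964} in the form needed for the periodic lattice. Let $z=q^{-1/2}<1/3$. The edges with opposite keys form domain walls on the dual lattice, which split into edge-disjoint simple cycles. If a set of $\ell$ edges is the boundary of a set of sites, then flipping these sites shows that it is contained in the walls with probability at most $z^\ell$.

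The homology classes of the cycles lie in $\mathbb Z_2^2$ and add up to zero. So each cycle forms a boundary either alone or together with one or two others. The probability that some cycle has length at least $L$ is thus at most $3(4n)^3\sum_{\ell\ge L}\ell^2(3z)^\ell$, which tends to zero.

If all cycles are shorter than $L$, they are contractible, and $s_u\ne s_v$ requires a cycle around $u$ or around $v$. Around a given site there is one cycle of length $4$, and there are at most $\ell3^\ell$ of each length $\ell\ge6$. Using $\ex{s_us_v}_{\rm I}=1-2\,{\rm Prob}(s_u\ne s_v)$, we find
\begin{align}
\liminf_{L\to\infty}\frac{\ex{\Sigma^2}_{\rm I}}{n^2}&\ge1-4z^4-4\sum_{\ell\ge6}\ell(3z)^\ell\nonumber\\
&=1-4/q^2-O(q^{-3}).
\end{align}
This is positive for large $q$. It suffices for \EQ{eq:main} with some $c>0$, and for \EQ{eq:sharp}.

\end{document}
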